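\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\title{A short proof of the extension theorem on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Nevo proved that a geometric simplicial complex with vertices on the moment curve in $\RR^d$ can always be completed, without new vertices, to a triangulation of the cyclic polytope when $d\le 4$, and that this fails on $n$ vertices whenever $d\ge5$ and $n\ge d+3$. We give a short self-contained proof which makes no use of higher Stasheff--Tamari posets. For $d\le4$ we show that one more simplex can always be attached to an unfinished complex, because a weakly increasing self-map of a finite chain has a fixed point. For $d\ge 5$ we exhibit, in a variant of an example of Rambau, a single face at which nothing can be attached.
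\end{abstract}

\section{Introduction}\label{sec_intro}
Let $\gamma_d=\{(t,t^2,\dots,t^d):t\in\RR\}$ be the \textit{moment curve}. The convex hull of $n\ge d+1$ of its points is a \textit{cyclic polytope}, denoted $C(n,d)$. Triangulations of cyclic polytopes are a much studied generalization of triangulations of convex polygons; see \cite{DRS} for background. Lee and Nevo \cite{LN} asked whether they share the following familiar feature of the planar case.

\begin{Q}\label{question_main}
Let $A\subseteq\gamma_d$ be finite. Is each geometric simplicial complex on $A$ contained in a triangulation of $\conv(A)$ with vertex set $A$?
\end{Q}

Convex position alone would not suffice, as Sch\"onhardt's polyhedron \cite{Sch} shows in $\RR^3$. On the moment curve the answer changes between dimensions four and five. To state it, we identify a simplex with its set of vertices, and say that simplices $\sigma$ and $\tau$ \textit{overlap} when
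\[\conv(\sigma)\cap\conv(\tau)\ne\conv(\sigma\cap\tau).\]

\begin{thm}[{Lee and Nevo \cite[Theorem 1.2]{LN}}]\label{thm_main}
Let $A$ be a set of $n$ points on $\gamma_D$.

(i) If $D\le4$, then any collection $\FF$ of pairwise non-overlapping simplices on $A$ is contained in a triangulation of $\conv(A)$ whose vertex set is exactly $A$.

(ii) If $D\ge5$ and $n\ge D+3$, then some collection of pairwise non-overlapping $D$-simplices, with vertex set exactly $A$, is contained in no triangulation of $\conv(A)$ with vertex set $A$.
\end{thm}

In the degenerate case $D=1$ it is understood that $\FF$ uses every point of $A$, since a point inside a prescribed segment cannot become a vertex. For $D\ge2$ we make no such assumption.

The purpose of this note is to give a simpler proof of Theorem~\ref{thm_main}. Both parts come down to one local question: can a $(D-1)$-simplex of the collection be joined to a vertex on a prescribed side of it, without creating an overlap? For $D=4$ the candidate vertices fill two arcs of a circle. If every candidate fails, the obstructing triangles define weakly decreasing maps from each arc to the other. Their composition has a fixed point, and there two of the obstructing triangles overlap each other.

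The case $D=4$ is also of algebraic interest. Through the correspondence of Oppermann and Thomas \cite{OT}, it shows that the maximal rigid objects of their category $\mathcal{O}_{A_n^2}$ are cluster tilting; see \cite[Corollary 1.4]{LN}.

\medskip

\textbf{Previous studies.}
The only earlier proof of Theorem~\ref{thm_main}(i) known to us is the original one in \cite{LN}. It projects $\FF$ to $\RR^{D-1}$ and builds a chain in the higher Stasheff--Tamari poset of triangulations of $C(n,D-1)$. For this it needs the lattice structure of that poset for $D=3,4$ \cite{HT,ER}, Rambau's theorem that maximal chains give triangulations of $C(n,D)$ \cite{Ram}, and, for $D=4$, a long case analysis that triangulates a polygon under three kinds of constraints \cite[Subsection 3.4]{LN}. None of these is used here.

Several of our ingredients have been used before. Recognizing a triangulation at its faces of codimension one is standard; see \cite[Proposition 2.2]{Ram}, and \cite{FR} for an application to $C(n,3)$. Lee and Nevo deduce from their theorem that a greedy algorithm never gets stuck at such a face \cite[Proposition 5.2]{LN}, and we reverse this implication. Chains of overlapping intervals also occur in their case analysis. The fixed point principle is the simplest case of the Knaster--Tarski theorem \cite{Tar}. Our contribution is the direct proof of the local statement, Theorem~\ref{thm_apex} below.

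For part (ii) we follow \cite[Section 4]{LN} in starting from Rambau's example in $C(8,5)$ \cite[Example 4.5]{Ram} and raising the dimension by appending common vertices. Looking at a single face lets us treat all $D$ and $n$ at once, without induction and without a theorem on vertex links. Other examples, for even $D\ge6$, appear in \cite[Section 8]{OT}.

\medskip

\textbf{Outline.}
Section~\ref{sec_prelim} translates the geometry into interlacing patterns. Parts (i) and (ii) of Theorem~\ref{thm_main} are proved in Sections~\ref{sec_extend} and~\ref{sec_countereg}, respectively. Section~\ref{sec_final} comments on computing the extension.

\section{Interlacing simplices on the moment curve}\label{sec_prelim}
Let $A\subseteq\gamma_d$ consist of the points with parameters $t_1<\dots<t_n$. Unless stated otherwise we label them, in this order, by $[n]=\{1,\dots,n\}$. Any $d+1$ or fewer of them are affinely independent, by Vandermonde's determinant.

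Two subsets of $[n]$ are \textit{$k$-interlacing} if there is a sequence $v_1<\dots<v_k$ whose odd-numbered terms lie in one of the sets and whose even-numbered terms lie in the other. A term may lie in both. The two \textit{sides} of a $(d-1)$-simplex $\tau\subseteq A$ are the intersections of $A$ with the two open half-spaces bounded by $\aff(\tau)$. The following classical facts are due to Breen \cite{Bre} and Gale \cite{Gal}, respectively. We recall the usual proofs.

\begin{prop}\label{prop_basic}
(a) Two simplices on $A\subseteq\gamma_d$ overlap exactly when they are $(d+2)$-interlacing.

(b) One side of a $(d-1)$-simplex $\tau$ consists of the points $x\in A\setminus\tau$ for which $|\{v\in\tau:v<x\}|$ is odd, and the other consists of those for which it is even.
\end{prop}

\begin{proof}
(a) A point of $\conv(\sigma)\cap\conv(\tau)$ lies outside $\conv(\sigma\cap\tau)$ exactly when its barycentric coordinates in $\sigma$ and in $\tau$ differ. So $\sigma$ and $\tau$ overlap exactly when some nonzero affine dependence $\lambda$ of $A$ has its positive support in $\sigma$ and its negative support in $\tau$. An affine dependence satisfies $\sum_i\lambda_iu(t_i)=0$ for all polynomials $u$ of degree at most $d$. A nonzero one therefore has at least $d+1$ sign changes, for otherwise a polynomial with one root at each sign change would give a nonzero sum. Thus overlapping simplices are $(d+2)$-interlacing. Conversely, the $d+2$ terms of an interlacing sequence support a nonzero affine dependence, and its signs must alternate.

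(b) The polynomial $\prod_{v\in\tau}(t-t_v)$ is the restriction to $\gamma_d$ of an affine function with zero set $\aff(\tau)$.
\end{proof}

The next observation lets us pass between dimensions.

\begin{lemma}\label{lemma_pad}
Suppose that every element of $R$ is larger than every element of $\sigma\cup\tau$. Then $\sigma$ and $\tau$ are $k$-interlacing if and only if $\sigma\cup R$ and $\tau\cup R$ are $(k+|R|)$-interlacing.
\end{lemma}

\begin{proof}
In one direction append $R$ to the sequence. In the other delete its last $|R|$ terms.
\end{proof}

\section{Completing a collection to a triangulation}\label{sec_extend}
Theorem~\ref{thm_main}(i) rests on the following local statement.

\begin{thm}\label{thm_apex}
Let $D\le4$, let $K$ be a collection of pairwise non-overlapping simplices on $A\subseteq\gamma_D$, and let $\tau\in K$ be a $(D-1)$-simplex. Then each non-empty side of $\tau$ contains a point $x$ such that $\tau\cup\{x\}$ overlaps no member of $K$.
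\end{thm}

We call such a point $x$ an \textit{apex} for $\tau$. We derive Theorem~\ref{thm_main}(i) in Subsection~\ref{subsec_main}, and prove Theorem~\ref{thm_apex} in Subsection~\ref{subsec_apex}.

\subsection{Proof of Theorem \ref{thm_main}(i) modulo the existence of an apex}\label{subsec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Let $P=\conv(A)$. We may assume that $n\ge D+1$, as otherwise $P$ is a simplex and its faces form the required triangulation. Enlarge $\FF$ to an inclusion-maximal collection $K$ of pairwise non-overlapping simplices on $A$. By maximality and Proposition~\ref{prop_basic}(a), $K$ is closed under taking faces, so it is a geometric simplicial complex. A facet $\varphi$ of $P$ is a simplex which overlaps no simplex $\sigma$ on $A$, because its supporting hyperplane meets $\conv(\sigma)$ in $\conv(\sigma\cap\varphi)$. Hence $K$ contains the boundary complex of $P$. In particular its vertex set is $A$ (for $D=1$ this holds by assumption).

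It remains to show that the union $\|K\|$ of the simplices of $K$ is all of $P$. If not, then $P\setminus\|K\|$ is a non-empty open subset of $\RR^D$, and we choose in it a point $z$ lying on no hyperplane spanned by points of $A$. A generic ray from $z$ avoids all simplices of $K$ of dimension at most $D-2$. Let $w$ be its first point in $\|K\|$. This point cannot be interior to a $D$-simplex of $K$, so it lies in the relative interior of a $(D-1)$-simplex $\tau\in K$.

Let $H$ be the open half-space bounded by $\aff(\tau)$ that contains $z$. Since $z\in P$, the side $A\cap H$ is non-empty. It contains an apex $x$ by Theorem~\ref{thm_apex}, and $\tau\cup\{x\}\in K$ by maximality. This simplex contains all points of $H$ sufficiently close to $w$. Some of them precede $w$ on the ray, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_apex}}\label{subsec_apex}
It is enough to treat $D=4$. Indeed, if $D<4$, add $R=\{n+1,\dots,n+4-D\}$ to the ground set and to every member of $K$, and regard the resulting sets as simplices on $\gamma_4$. By Proposition~\ref{prop_basic} and Lemma~\ref{lemma_pad}, they are pairwise non-overlapping, $\tau\cup R$ has the same sides as $\tau$, and an apex for $\tau\cup R$ is an apex for $\tau$.

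So let $D=4$, and place $1,\dots,n$ in order on a circle. By Proposition~\ref{prop_basic}, two simplices overlap exactly when six points alternate between them around the circle, and each side of $\tau$ is the union of two opposite arcs among the four open arcs cut out by $\tau$. Both descriptions depend only on the cyclic order. Rotating the labels, we may therefore assume that
\[\tau=\{a<b<c<d\},\qquad a=1,\]
and that the given side is $X\cup Y$, where $X=(a,b)$ and $Y=(c,d)$. Here and below intervals consist of integers.

By a \textit{triangle} we mean a $3$-element subset of a member of $K$. No triangle is $6$-interlacing with $\tau$ or with another triangle. Suppose, for a contradiction, that $X\cup Y$ contains no apex.

\begin{claim}\label{claim_map}
If $X\ne\emptyset$, then there is a weakly decreasing map $f\colon X\to Y$ such that for every $x\in X$ there is a triangle $\{p,q,f(x)\}$ with $a\le p<x<q\le b$.
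\end{claim}

\begin{proof}
Let $x\in X$. As $x$ is not an apex, some triangle cuts the circle into three open arcs which all meet $\tau\cup\{x\}$. They do not all meet $\tau$, so one of them contains $x$ and misses $\tau$. This arc is an interval $(p,q)$ with $a\le p<x<q\le b$. The other two arcs meet $\tau$. Hence, along the open arc leading from $q$ around to $p$, the third vertex $r$ comes strictly after the first point of $\tau$ and strictly before the last one. The first point is $b$ if $q<b$, and $c$ if $q=b$. The last is $a$ if $p>a$, and $d$ if $p=a$. Therefore
\begin{equation}\label{eq_third}
r>b,\qquad r>c\ \text{ if }q=b,\qquad r<d\ \text{ if }p=a.
\end{equation}

Among the triangles obtained in this way, choose a minimal family $\{p_i,q_i,r_i\}$, $i\in[k]$, whose intervals $(p_i,q_i)$ cover $X$. None of these intervals contains another, so we can number them so that
\[a=p_1<\dots<p_k\qquad\text{and}\qquad q_1<\dots<q_k=b.\]
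For $i<k$ the point $q_i\in X$ is covered by a later interval, whence $p_{i+1}<q_i$. If we had $r_i<r_{i+1}$, then
\[p_i<p_{i+1}<q_i<q_{i+1}<r_i<r_{i+1}\]
would make two triangles $6$-interlacing. Thus $r_i\ge r_{i+1}$, and \eqref{eq_third} gives
\[d>r_1\ge r_2\ge\dots\ge r_k>c.\]
For $x\in X$ set $f(x)=r_i\in Y$, where $i$ is the least index with $x<q_i$. Then $f$ is weakly decreasing. An interval covering $x$ has index $j\ge i$, so $p_i\le p_j<x<q_i$, as required.
\end{proof}

Rotating the labels so that $c$ becomes $1$ exchanges the roles of $X$ and $Y$, and preserves the order within $[a,b]$ and within $[c,d]$. So if $Y\ne\emptyset$, Claim~\ref{claim_map} gives a weakly decreasing map $g\colon Y\to X$ such that for every $y\in Y$ there is a triangle $\{g(y),p',q'\}$ with $c\le p'<y<q'\le d$. Since one of $X$ and $Y$ is non-empty, it follows that both are, and both maps exist.

The map $h=g\circ f\colon X\to X$ is weakly increasing, so it has a fixed point. Indeed, let $x\in X$ be largest with $h(x)\ge x$; then $h(h(x))\ge h(x)$, which forces $h(x)=x$. Put $y=f(x)$, so that $g(y)=x$. The triangles $\{p,q,y\}$ and $\{x,p',q'\}$ belonging to $x$ and $y$ satisfy
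\[p<x<q<p'<y<q',\]
so they are $6$-interlacing. This contradiction proves Theorem~\ref{thm_apex}.\qed

\section{Proof of Theorem \ref{thm_main}(ii)}\label{sec_countereg}
For $D\ge5$ we construct a collection in which an interior $(D-1)$-face has no apex on one of its sides. When $D=5$ and $n=8$ it is Rambau's example \cite[Example 4.5]{Ram}.

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Label the points of $A$ in order by $\ell,\ell+1,\dots,D+3$, where $\ell=D+4-n\le1$. Let
\[\rho=\{1,2,3,6,7,8\},\qquad \sigma_i=\{i,i+1,\dots,i+5\},\qquad R=\{9,\dots,D+3\},\]
so that $|R|=D-5$, and let
\[\FF=\{\rho\cup R\}\cup\{\sigma_i\cup R:\ \ell\le i\le3,\ i\ne2\}.\]
This is a collection of $D$-simplices which uses every point of $A$.

If two of its members overlap, then by Proposition~\ref{prop_basic}(a) and Lemma~\ref{lemma_pad} some sequence $v_1<\dots<v_7$ alternates between them after $R$ is removed. As $v_7-v_1\ge6$, the odd-numbered terms cannot all lie in one $\sigma_i$. So they are four pairwise non-consecutive elements of $\rho$, which must be $1,3,6,8$. The set $\sigma_i$ containing the other terms then contains $2$ and $7$. This means $i=2$, which was excluded. Hence the members of $\FF$ are pairwise non-overlapping.

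Suppose that a triangulation $T$ of $\conv(A)$ with vertex set $A$ contains $\FF$. Then $T$ contains the face $\tau=\{1,2,3,6,8\}\cup R$ of $\rho\cup R$. By Proposition~\ref{prop_basic}(b), one side of $\tau$ is $\{4,5\}$ and the other contains $7$. So $\tau$ is not on the boundary of $\conv(A)$, and $T$ has a $D$-simplex containing $\tau$ on each side. Thus $T$ contains $\tau\cup\{4\}$ or $\tau\cup\{5\}$. Now consider the sequences
\[\mathbf2,3,\mathbf4,5,\mathbf6,7,\mathbf8\qquad\text{and}\qquad\mathbf1,2,\mathbf3,4,\mathbf5,6,\mathbf8,\]
each followed by $R$, so that it has $D+2$ terms. The first shows that $\tau\cup\{4\}$ overlaps $\sigma_3\cup R$, and the second that $\tau\cup\{5\}$ overlaps $\sigma_1\cup R$. Either way two simplices of $T$ overlap, a contradiction.
\end{proof}

\section{Final remarks}\label{sec_final}
\textbf{Finding an apex.}
The beginning of the proof of Claim~\ref{claim_map} also tells us where the apexes are when $D=4$. A triangle rules out a point $x\notin\tau$ exactly when two of its three open arcs meet $\tau$ and the remaining arc contains $x$. So each triangle rules out at most one arc of the circle, which can be found in constant time. If there are $m$ triangles, one sweep around the circle lists all apexes for $\tau$ in $O(m+n)$ steps. This can replace the separate test of each candidate against the whole complex in the greedy algorithm of \cite[Proposition 5.2]{LN}.

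\begin{thebibliography}{99}

\bibitem{Bre}
M.~Breen, Primitive Radon partitions for cyclic polytopes, \emph{Israel J. Math.} 15 (1973), 156--157.

\bibitem{DRS}
J.~A. De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{ER}
P.~H. Edelman and V.~Reiner, The higher Stasheff--Tamari posets, \emph{Mathematika} 43 (1996), 127--154.

\bibitem{FR}
V.~Froese and M.~Renken, Persistent graphs and cyclic polytope triangulations, \emph{Combinatorica} 41 (2021); arXiv:1911.05012.

\bibitem{Gal}
D.~Gale, Neighborly and cyclic polytopes, in \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 225--232.

\bibitem{HT}
S.~Huang and D.~Tamari, Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law, \emph{J. Combin. Theory Ser. A} 13 (1972), 7--13.

\bibitem{LN}
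S.~Lee and E.~Nevo, On an extension problem on the moment curve, arXiv:2511.14176, 2025. Extended abstract in the proceedings of FPSAC 2026.

\bibitem{OT}
S.~Oppermann and H.~Thomas, Higher-dimensional cluster combinatorics and representation theory, \emph{J. Eur. Math. Soc.} 14 (2012), 1679--1737.

\bibitem{Ram}
J.~Rambau, Triangulations of cyclic polytopes and higher Bruhat orders, \emph{Mathematika} 44 (1997), 162--194.

\bibitem{Sch}
E.~Sch\"onhardt, \"Uber die Zerlegung von Dreieckspolyedern in Tetraeder, \emph{Math. Ann.} 98 (1928), 309--312.

\bibitem{Tar}
A.~Tarski, A lattice-theoretical fixpoint theorem and its applications, \emph{Pacific J. Math.} 5 (1955), 285--309.

\end{thebibliography}

\end{document}
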